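\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\COH}{\operatorname{CH}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\cfp}{\operatorname{c}^{(p)}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Equivariant Homology mod $p$ and Reeb Orbits]{Equivariant
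  Symplectic Homology mod $p$\\ and Closed Reeb Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of two theorems of \c{C}ineli, Ginzburg and
  G\"urel. One says that the $S^1$-equivariant spectral invariants of a
  Liouville domain in $\R^{2n}$ form a bounded sequence in
  characteristic $p>0$. The other says that a non-degenerate Reeb flow
  on a star-shaped hypersurface with finitely many prime closed orbits
  has no orbit of negative mean index. Both are derived from the local
  equivariant homology of a single $p$-fold iterate. The second proof
  uses no Smith inequality and no perturbation argument, and it rules
  out orbits of zero mean index as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
In this note we return to the two principal results of \cite{CGG26},
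Theorems A and B there. The first concerns equivariant spectral
invariants in positive characteristic. The second concerns Reeb
pseudo-rotations, i.e., Reeb flows with finitely many prime closed
orbits. In \cite{CGG26} they are proved by unrelated methods, and the
proof of the second is long.

Our point is that both follow quickly from one standard computation.
In characteristic $p$, a good closed orbit $x$ whose multiplicity is
divisible by $p$ has non-zero local equivariant homology in
\emph{every} degree from its Conley--Zehnder index on. When $p$ is odd,
any other non-degenerate orbit contributes in at most one degree.

On an ellipsoid, parity forces this infinite tower to kill all classes
of large degree born before it. This gives the first theorem. For the
second, we take an orbit $z$ with the least ratio of mean index to
action, and a large prime $p$. If this ratio is non-positive, we find a
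degree in which the tower of $z^p$ can neither create nor kill a class,
which is impossible.

The two proofs use no result of \cite{CGG26}, and Theorems C and D of
that paper are not discussed here. Section \ref{sec:results} contains
the statements and a comparison with earlier work. The standard facts
we rely on are listed in Section \ref{sec:prelim}, and the proofs occupy
Sections \ref{sec:pf-A} and~\ref{sec:pf-B}.

\subsection{Main results and a discussion}
\label{sec:results}

\subsubsection{Spectral invariants in positive characteristic}
By a Liouville domain in $\R^{2n}$ we mean the image of an exact
symplectic embedding of a Liouville domain. Write $\cfp_k(W)$,
$k\in\N$, for its $S^1$-equivariant spectral invariants over a field of
characteristic $p$; see Section \ref{sec:spectral}.

\begin{TheoremX}[{\cite[Thm.\ A]{CGG26}}]
  \label{thm:A}
  Let $p$ be a prime and let $W$ be a Liouville domain in $\R^{2n}$.
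  Then $\sup_k\cfp_k(W)<\infty$.
\end{TheoremX}

Like the original argument, ours passes to an ellipsoid and looks at a
$p$-fold iterate. The rest of the original argument consists of a
criterion for the collapse of the Leray spectral sequence, a
dimension-counting lemma and a comparison with rational coefficients.
We replace all of this by one four-term exact sequence.

The underlying mod $p$ vanishing can already be seen in the
computations of Zhao \cite[Sec.\ 8.1]{Zh} and of Albers, Cieliebak and
Frauenfelder \cite{ACF}. Recently Deutsch \cite{De} found exact formulas
for ellipsoids over $\Z/p^e$, using Clarke duality, and for convex toric
domains over $\F_p$. These formulas say more than Theorem \ref{thm:A},
but are not needed for it.

\subsubsection{Non-positive mean indices}
The next statement contains \cite[Thm.\ B]{CGG26}, where the mean index
is assumed to be strictly negative.

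\begin{TheoremX}
  \label{thm:B}
  Let $W\subset\R^{2n}$ be a star-shaped domain such that the Reeb flow
  on $\p W$ is non-degenerate. If some closed orbit has mean index
  $\hmu\leq 0$, then there are infinitely many prime closed orbits.
\end{TheoremX}

The proof in \cite{CGG26} works with non-equivariant homology over
$\F_2$. It bounds the dimension of the filtered homology, and applies
the Smith inequality \cite{Se,ShZ} to get long action intervals on which
this dimension is constant. It then matches bars with orbits, which
requires a chain-level perturbation lemma to separate orbits of equal
action. None of these steps appears below. What the two proofs share is
the uniform bound on the length of bars from \cite{GS}.

Two further ideas are borrowed. Playing the bar length bound against a
gap that grows under prime iteration is the strategy of Shelukhin
\cite{Sh} and of \cite{CGG24}, where it is carried out through the Smith
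inequality. Sorting orbits by the ratio of mean index to action is
familiar from, e.g., \cite{GG,CGG24}.

The case $\hmu=0$ takes no additional work. Duan, Liu, Long and Wang
\cite{DLLW} conjectured that a star-shaped hypersurface with finitely
many prime closed characteristics carries none of zero mean index, and
proved this for non-degenerate hypersurfaces in $\R^6$; see also the
discussion in \cite{LLX}. Theorem \ref{thm:B} gives the non-degenerate
case in every dimension.

\section{Preliminaries}
\label{sec:prelim}
Everything in this section is standard. The cited constructions are
sometimes written over $\Q$, but they are defined over $\Z$ and hence
over any field. We fix a field $\F$ of characteristic $p>0$ and omit it
from the notation.

\subsection{Conventions and notation}
Our conventions are those of \cite{CGG26}. For a closed Reeb orbit $x$
on $\p W$, we denote by $\CA(x)$ its action and by $\hmu(x)$ its mean
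index. Both are homogeneous under iteration. The set of all actions is
denoted by $\CS$. If $x=y^k$ with $y$ prime, we call $k$ the
\emph{multiplicity} of $x$.

Suppose that $W$ is star-shaped and the flow is non-degenerate. Then
there are only finitely many closed orbits below any given action, and
the Conley--Zehnder index $\mu$ satisfies
\begin{equation}
  \label{eq:index}
  |\mu(x)-\hmu(x)|\leq n-1;
\end{equation}
see \cite{SZ}. The orbit $x=y^k$ is \emph{good} if
$\mu(x)\equiv\mu(y) \pmod 2$, and \emph{bad} otherwise. Orbits of odd
multiplicity are good.

\subsection{Filtered symplectic homology}
\label{sec:SH}
Let $\SH^t(W)$ and $\COH^t(W)$ be the ordinary and the
$S^1$-equivariant symplectic homology in action less than $t$, graded by
the Conley--Zehnder index; see \cite{Vi,BO17,GH}. We drop $W$ when it is
clear from the context. Unlabeled arrows between different action levels
are the structure maps.

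For $t>0$ outside $\CS$, the space $\COH^t$ is the equivariant Floer
homology of any Hamiltonian $H$ on the completion of $W$ that is linear
at infinity with slope $t$. If $H$ is non-degenerate, this is the
homology of a complex with underlying graded space $\CF(H)\otimes\F[u]$,
where $\deg u=2$. For small $\eps>0$ we have
\begin{equation}
  \label{eq:low}
  \COH^\eps_*(W)=\big(\operatorname{H}_{*+n}(W,\p W)\big)\otimes\F[u].
\end{equation}
When $W$ is star-shaped, this space lies in degrees $\geq n$.

The two theories are related by the Gysin sequence \cite{BO13,BO17},
which commutes with the structure maps. We only need exactness of
\begin{equation}
  \label{eq:gysin}
  \SH^t_m\longrightarrow\COH^t_m
  \stackrel{\DD}{\longrightarrow}\COH^t_{m-2}.
\end{equation}

\subsection{Local homology}
Let $W$ be star-shaped with non-degenerate Reeb flow. Every closed orbit
$x$ has a local equivariant homology $\COH(x)$. If an interval
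$[s,t)\subset(0,\infty)$ contains at most one point of $\CS$, there is
an exact sequence
\begin{equation}
  \label{eq:les}
  \dotsb\to\COH^s_m\to\COH^t_m\to
  \bigoplus_{\CA(x)\in[s,t)}\COH_m(x)\to\COH^s_{m-1}\to\dotsb;
\end{equation}
see, e.g., \cite{BO17,GG}. Subdividing an arbitrary interval
$[s,t)\subset(0,\infty)$, we see that $\COH^s_m\to\COH^t_m$ is
\begin{itemize}
\item[(S)] surjective if $\COH_m(x)=0$ for all $x$ with
  $\CA(x)\in[s,t)$;
\item[(I)] injective if $\COH_{m+1}(x)=0$ for all $x$ with
  $\CA(x)\in[s,t)$.
\end{itemize}

The complex computing $\COH(x)$ has generators $u^i\check{x}$ and
$u^i\hat{x}$, $i\geq 0$, of degrees $\mu(x)+2i$ and $\mu(x)+2i+1$. Let
$k$ be the multiplicity of $x$. The only terms of the differential are
\begin{align*}
  u^i\check{x}&\mapsto\pm k\,u^{i-1}\hat{x}\quad (i\geq 1)
  &&\text{if $x$ is good},\\
  u^i\hat{x}&\mapsto\pm 2\,u^i\check{x}\quad (i\geq 0)
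  &&\text{if $x$ is bad};
\end{align*}
see \cite[Sec.\ 3]{BO17}, \cite[Sec.\ 3]{Gu} and \cite{Zh}. Hence:
\begin{itemize}
\item[(L1)] $\COH_m(x)=0$ for $m<\mu(x)$.
\item[(L2)] If $p$ is odd and $p\nmid k$, then $\COH_m(x)=0$ for
  $m\neq\mu(x)$.
\item[(L3)] If $x$ is good and $p\mid k$, then $\COH_m(x)=\F$ for all
  $m\geq\mu(x)$.
\end{itemize}

\subsection{Vanishing}
The following bound, attributed in \cite{GS} to Irie, is used only for
Theorem \ref{thm:B}.

\begin{Theorem}[{\cite[Prop.\ 3.5]{GS}}]
  \label{thm:GS}
  For every star-shaped domain $W$ there is a constant $C>0$,
  independent of the field, such that the map $\SH^t\to\SH^{t+C}$ is
  zero for all $t$.
\end{Theorem}

Independence of the field matters to us, so we recall the reason for it.
The proof in \cite{GS} multiplies by the unit, and works for any $C$
such that the unit vanishes in $\SH^C$. Since $\SH(W;\Z)=0$, the unit
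vanishes at some finite level over $\Z$, and therefore at that same
level over every field.

\subsection{Equivariant spectral invariants}
\label{sec:spectral}
Let $W$ be a Liouville domain in $\R^{2n}$. In terms of \eqref{eq:low},
put $\xi_k=[W]\otimes u^{k-1}$. This class has degree $n+2(k-1)$, and by
definition
\[
  \cfp_k(W)=\inf\{t>0\mid \xi_k \text{ maps to zero in }\COH^t(W)\}.
\]
Since $\DD\xi_{k+1}=\xi_k$, this sequence is non-decreasing in $k$. An
exact embedding $W\subset W'$ induces transfer maps
$\COH^t(W')\to\COH^t(W)$, which commute with the structure maps and send
$\xi_k$ to $\xi_k$; see \cite{Vi,GH}. Thus $\cfp_k(W)\leq\cfp_k(W')$.

\section{Proof of Theorem \ref{thm:A}}
\label{sec:pf-A}
Enclose $W$ in an ellipsoid $E=\{Q\leq 1\}$, where
$Q=\pi\sum_i|z_i|^2/a_i$ and the $a_i$ are rationally independent. It
suffices to show that $\cfp_k(E)\leq pa_1$ for all large $k$.

For $t>0$ outside $\CS$, compute $\COH^t(E)$ with the Hamiltonian $tQ$.
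Its only 1-periodic orbit is the origin, which has index
$n+2\sum_i\lfloor t/a_i\rfloor$. Therefore
\begin{equation}
  \label{eq:parity}
  \dim\COH^t_m(E)\leq 1,\quad\text{and}\quad
  \COH^t_m(E)=0 \text{ unless } m\equiv n \pmod 2 .
\end{equation}

Let $x$ be the prime orbit of action $a_1$. The iterate $x^p$ is good,
as are all orbits on $\p E$, and it is the only orbit of action $pa_1$.
Take $s<pa_1<t$ close to $pa_1$, and let $m=n+2(k-1)$ with $k$ so large
that $m\geq\mu(x^p)$. By \eqref{eq:les}, the sequence
\[
  \COH^t_{m+1}(E)\to\COH_{m+1}(x^p)\to\COH^s_m(E)\to\COH^t_m(E)
\]
is exact. By \eqref{eq:parity} and (L3), the first term is zero, the
second is $\F$, and the third has dimension at most one. So the middle
arrow is onto and the last arrow is zero. In particular, $\xi_k$ maps to
zero in $\COH^t(E)$. Letting $t\to pa_1$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:B}}
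\label{sec:pf-B}
Suppose that there are finitely many prime closed orbits, and that one
of them has $\hmu\leq 0$. The ratio $\hmu(x)/\CA(x)$ does not change
under iteration, so it takes finitely many values. Let $\rho\leq 0$ be
the least of them and let $z$ be a prime orbit with ratio $\rho$. Choose
$\delta>0$ so that every other value is at least $\rho+\delta$. Let $C$
be the constant from Theorem \ref{thm:GS}.

The following lemma says that classes of nearly minimal degree are
short-lived. It is a quantitative form of the standard argument that
$\SH=0$ implies $\COH=0$; cf.\ \cite{BO17}.

\begin{Lemma}
  \label{lem:life}
  Let $t>0$, $j\in\N$ and $m\leq\rho t-n+2j$. Then the map
  $\COH^t_m\to\COH^{t+jC}_m$ is zero, for every ground field.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
  Fix $j\in\N$ with $2j\geq 2n+1+|\rho|(nC+1)$. Let $\F=\F_p$ for a large
  odd prime $p$, and set
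  \[
    T=p\CA(z),\qquad a=T-nC,\qquad b=T+1+jC.
  \]
  Note that $b-a$ does not depend on $p$, while $a\to\infty$ as
  $p\to\infty$. Let $m$ be the integer with
  \begin{equation}
    \label{eq:m}
    \rho a+n-1<m\leq\rho a+n.
  \end{equation}
  We claim that, once $p$ is large enough,
  \begin{equation}
    \label{eq:gap}
    \COH_m(x)=\COH_{m+2}(x)=0
    \quad\text{whenever}\quad \CA(x)\in[a,b]\setminus\{T\}.
  \end{equation}

  Indeed, the multiplicity of such an orbit $x$ is not divisible by $p$.
  Otherwise $\CA(x)/p$ would be a point of $\CS$ distinct from $\CA(z)$
  and within $(b-a)/p$ of it, which is impossible for large $p$ since
  $\CS$ is discrete. By (L2), it is now enough to check that
  $\mu(x)\notin[m,m+2]$. We use \eqref{eq:index} and \eqref{eq:m}. If
  $x$ has ratio $\rho$, then
  \begin{equation}
    \label{eq:below}
    \mu(x)\leq\rho\CA(x)+n-1\leq\rho a+n-1<m.
  \end{equation}
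  If it has any other ratio, then
  \[
    \mu(x)\geq\rho b+\delta a-n+1>\rho a+n+2\geq m+2
  \]
  as soon as $\delta a>|\rho|(b-a)+2n+1$. This proves \eqref{eq:gap}.

  Pick $\eps\in(0,1)$ so that $T$ is the only point of $\CS$ in
  $[T,T+\eps)$, and consider the maps
  \[
    \COH^a_m\to\COH^T_m
    \qquad\text{and}\qquad
    \COH^{T+\eps}_{m+1}\to\COH^{T+\eps+jC}_{m+1}.
  \]
  By \eqref{eq:gap}, (S) and (I), the first is surjective and the second
  is injective. By Lemma \ref{lem:life}, both are zero. For the first
  map, this is because $T=a+nC$ and $m\leq\rho a-n+2n$. For the second,
  it is because the choice of $j$ gives
  \[
    m+1\leq\rho(T+\eps)+|\rho|(nC+\eps)+n+1\leq\rho(T+\eps)-n+2j.
  \]
  Hence the outer terms vanish in the exact sequence
  \[
    \COH^{T+\eps}_{m+1}\to\bigoplus_{\CA(x)=T}\COH_{m+1}(x)\to\COH^T_m
  \]
  from \eqref{eq:les}, and so $\COH_{m+1}(z^p)=0$. But $z^p$ is good and
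  has multiplicity $p$, and $\mu(z^p)<m$ because \eqref{eq:below} also
  holds for $x=z^p$. This contradicts (L3).
\end{proof}

Only the lemma is left.

\begin{proof}[Proof of Lemma \ref{lem:life}]
  Since $\rho\leq 0$, every orbit $x$ of action less than $t$ has
  $\mu(x)\geq\rho t-n+1$ by \eqref{eq:index}. Thus, by \eqref{eq:low},
  (L1) and (S), $\COH^t$ vanishes in all degrees $\leq\rho t-n$.
  Consequently, $\DD^j=0$ on $\COH^t_m$.

  We show by induction on $j\geq 0$ that, for any $t$, a class
  $\eta\in\COH^t$ with $\DD^j\eta=0$ maps to zero in $\COH^{t+jC}$. This
  is trivial for $j=0$. For $j\geq 1$, the class $\DD^{j-1}\eta$ lies in
  $\ker\DD$, so it comes from $\SH^t$ by \eqref{eq:gysin}. By Theorem
  \ref{thm:GS}, it maps to zero in $\COH^{t+C}$. Therefore the image
  $\eta'\in\COH^{t+C}$ of $\eta$ satisfies $\DD^{j-1}\eta'=0$, and the
  induction hypothesis applies to $\eta'$.
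\end{proof}

\begin{Remark}
  The sign of $\rho$ enters decisively in \eqref{eq:below}. When
  $\rho\leq 0$, the indices of the orbits of ratio $\rho$ that follow
  $z^p$ stay below $m$, so these orbits cannot cancel a class in the
  tower of $z^p$. On an ellipsoid $\rho>0$, the indices grow with the
  action, and such cancellations do occur.
\end{Remark}

\begin{thebibliography}{CGG26}

\bibitem[ACF]{ACF} P. Albers, K. Cieliebak, U. Frauenfelder, Symplectic
  Tate homology, \emph{Proc.\ Lond.\ Math.\ Soc.} \textbf{112} (2016),
  169--205.

\bibitem[BO13]{BO13} F. Bourgeois, A. Oancea, The Gysin exact sequence
  for $S^1$-equivariant symplectic homology, \emph{J. Topol.\ Anal.}
  \textbf{5} (2013), 361--407.

\bibitem[BO17]{BO17} F. Bourgeois, A. Oancea, $S^1$-equivariant
  symplectic homology and linearized contact homology, \emph{Int.\
    Math.\ Res.\ Not.} (2017), no.\ 13, 3849--3937.

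\bibitem[CGG24]{CGG24} E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel,
  Closed orbits of dynamically convex Reeb flows: towards the HZ- and
  multiplicity conjectures, arXiv:2410.13093.

\bibitem[CGG26]{CGG26} E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel,
  Filtered symplectic homology and closed Reeb orbits, arXiv:2606.13372.

\bibitem[De]{De} A. Deutsch, Torsion phenomena in symplectic capacities
  via Clarke duality, arXiv:2611.20238.

\bibitem[DLLW]{DLLW} H. Duan, H. Liu, Y. Long, W. Wang, Three closed
  characteristics on non-degenerate star-shaped hypersurfaces in $\R^6$,
  \emph{Nonlinear Anal.} (2024).

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Lusternik--Schnirelmann
  theory and closed Reeb orbits, \emph{Math.\ Z.} \textbf{295} (2020),
  515--582.

\bibitem[GS]{GS} V.L. Ginzburg, J. Shon, On the filtered symplectic
  homology of prequantization bundles, \emph{Internat.\ J. Math.}
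  \textbf{29} (2018), 1850071.

\bibitem[Gu]{Gu} J. Gutt, The positive equivariant symplectic homology
  as an invariant for some contact manifolds, \emph{J. Symplectic Geom.}
  \textbf{15} (2017), 1019--1069.

\bibitem[GH]{GH} J. Gutt, M. Hutchings, Symplectic capacities from
  positive $S^1$-equivariant symplectic homology, \emph{Algebr.\ Geom.\
    Topol.} \textbf{18} (2018), 3537--3600.

\bibitem[LLX]{LLX} Z. Li, H. Liu, Z. Xu, Nonvanishing of mean indices
  and stability of symmetric closed characteristics on symmetric
  star-shaped hypersurfaces in $\R^4$, arXiv:2611.29530.

\bibitem[SZ]{SZ} D. Salamon, E. Zehnder, Morse theory for periodic
  solutions of Hamiltonian systems and the Maslov index, \emph{Comm.\
    Pure Appl.\ Math.} \textbf{45} (1992), 1303--1360.

\bibitem[Se]{Se} P. Seidel, The equivariant pair-of-pants product in
  fixed point Floer cohomology, \emph{Geom.\ Funct.\ Anal.} \textbf{25}
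  (2015), 942--1007.

\bibitem[Sh]{Sh} E. Shelukhin, On the Hofer--Zehnder conjecture,
  \emph{Ann.\ of Math.} \textbf{195} (2022), 775--839.

\bibitem[ShZ]{ShZ} E. Shelukhin, J. Zhao, The $\Z/(p)$-equivariant
  product-isomorphism in fixed point Floer cohomology, \emph{J.
    Symplectic Geom.} \textbf{19} (2021), 1101--1188.

\bibitem[Vi]{Vi} C. Viterbo, Functors and computations in Floer homology
  with applications, I, \emph{Geom.\ Funct.\ Anal.} \textbf{9} (1999),
  985--1033.

\bibitem[Zh]{Zh} J. Zhao, Periodic symplectic cohomologies, \emph{J.
    Symplectic Geom.} \textbf{17} (2019), 1513--1578.

\end{thebibliography}

\end{document}
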